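\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Perf}{\mathrm{Perf}}

\begin{document}

\title{\textbf{Finiteness of Fourier--Mukai partners of minimal varieties within a deformation class}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex projective variety with semiample canonical bundle. We prove that, in each deformation class of K\"ahler manifolds with semiample canonical bundle, the projective varieties derived equivalent to $X$ form finitely many birational classes. No polarization is fixed, so the varieties considered need not form a bounded family. We also show that Kawamata's finiteness conjecture for $X$ follows from standard conjectures of birational geometry, and that a fixed derived category contains those of only finitely many birational classes of varieties with trivial canonical bundle in each deformation class. The proof uses reduction theory for arithmetic groups to extract, from the derived category, a big line bundle of bounded volume on the generic fibre of the canonical fibration.
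\end{abstract}

\tableofcontents

\section*{Introduction}

Two smooth complex projective varieties are \emph{Fourier--Mukai partners} when their bounded derived categories of coherent sheaves are equivalent as $\CC$-linear triangulated categories. A variety with ample canonical or anticanonical bundle is its own only partner \cite{bo}. In general there are others, and Kawamata \cite{ka} predicted that there are few.

\begin{conj}\label{conj}
A smooth projective variety has finitely many Fourier--Mukai partners up to isomorphism.
\end{conj}

This holds for surfaces \cite{bm1,ka} and for abelian varieties \cite{or1,hn}; see \cite{fa} for further cases. Anel and To\"en \cite{at} proved that the set of partners is always at most countable. Lesieutre \cite{les} then showed that it can be infinite. His examples are rational threefolds related by flops. They leave open the conjecture up to birational equivalence, and the conjecture itself for minimal varieties.

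The plan of \cite{at} was to regard $X\mapsto D^b_{coh}(X)$ as a period map on the stack of smooth proper varieties, and to prove that its fibres are finite. That stack is not algebraic, and its pieces of given deformation type are not of finite type. Our purpose is to prove that, for minimal varieties and up to birational equivalence, the fibres are nevertheless finite on each deformation class.

Consider compact K\"ahler manifolds with semiample canonical bundle. We say that two of them lie in the same \emph{deformation class} if they are linked by a chain of smooth proper holomorphic families of such manifolds over connected bases. The intermediate fibres need not be projective.

\begin{thm}{(Cor. \ref{c1})}\label{ti}
Let $X$ be a smooth complex projective variety with semiample canonical bundle. In each deformation class, the Fourier--Mukai partners of $X$ form finitely many birational classes.
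\end{thm}

Every partner of $X$ has semiample canonical bundle (Prop. \ref{p3}), so it belongs to one of these classes. There is no restriction on the dimension, the Kodaira dimension or the fundamental group.

The theorem falls short of Conjecture \ref{conj} in two ways: it does not bound the number of deformation classes that occur, and it does not distinguish between birational models. What is missing can be stated without derived categories. Consider the following two classical conjectures on smooth projective $d$-folds $F$ with torsion canonical bundle.

\begin{itemize}
\item[$(\mathrm{F}_d)$] They lie in finitely many deformation classes.
\item[$(\mathrm{C}_d)$] For each $F$, the closed movable cone contains a rational polyhedral cone whose translates under $\mathrm{Bir}(F)$ cover its interior.
\end{itemize}

The first is a form of the finiteness problem of Yau and Beauville. The second is a weak form of the Morrison--Kawamata cone conjecture.

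\begin{thm}{(Cor. \ref{c2})}\label{ti2}
Let $X$ be as in Theorem \ref{ti} and put $d=\dim X-\kappa(X)$. If $(\mathrm{F}_d)$ and $(\mathrm{C}_d)$ hold, the partners of $X$ form finitely many birational classes. If moreover each partner has finitely many smooth minimal models up to isomorphism, Conjecture \ref{conj} holds for $X$.
\end{thm}

The method also applies to fully faithful functors, where the ambient variety is arbitrary.

\begin{thm}{(Cor. \ref{c3})}\label{ti3}
Let $X$ be any smooth complex projective variety. In each deformation class, the smooth projective varieties $Y$ with trivial canonical bundle such that $D^b_{coh}(Y)$ embeds fully faithfully in $D^b_{coh}(X)$ form finitely many birational classes.
\end{thm}

Here is an outline of the proof. All partners of $X$ fibre over the same canonical model, and their general fibres $F$ are derived equivalent. An equivalence respects neither the grading of cohomology, nor the cup product, nor the ample cone. It does leave finitely many possibilities for the unpolarized integral Hodge structures of $F$.

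The main step (Prop. \ref{p1}) is to produce from this information a big class on $F$ which has bounded volume and is invariant under the Galois group of the base. We treat the factors of the Beauville--Bogomolov decomposition in two ways. On the torus and the symplectic factors, the class comes from the Borel--Harish-Chandra theorem, applied to a reductive group attached to the deformation class. On the Calabi--Yau factors, we transport a fixed ample class and then correct it by a canonical construction from the minimal model program. A Torelli-type argument (Prop. \ref{p2}) then leaves finitely many geometric generic fibres. Finally, we show that their forms over the function field of the base are unramified over a fixed open set, and so are finite in number.

Several of these ideas have antecedents. Reduction theory was used to count polarizations by Narasimhan and Nori \cite{nn}, and finiteness properties of unpolarized Hodge structures were used by Efimov \cite{ef}. Finiteness statements for polarized varieties, close in spirit to Prop. \ref{p2}, are due to Szendr\H{o}i \cite{sz} for Calabi--Yau threefolds, to Huybrechts \cite{hu} for hyperk\"ahler manifolds, and to Serebrennikov \cite{se} for varieties with torsion canonical class. The compatibility of equivalences with the canonical fibration goes back to Orlov \cite{or1} and Toda \cite{to}. The cone conjecture has been used to count Galois forms, for instance by Takamatsu \cite{ta}.

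\bigskip

\textbf{Conventions and notation:} We write $H^k(M)$ for integral cohomology modulo torsion, and $\NS(M)$ for the N\'eron--Severi group modulo torsion. A \emph{$K$-torsion manifold} is a compact connected K\"ahler manifold $F$ with torsion canonical bundle, and $\widehat F$ denotes its canonical cyclic cover. Reductive groups need not be connected. For a lattice $V$ and a $\QQ$-subgroup $G\subset \GL(V_\QQ)$ we put $G(\ZZ)=G(\QQ)\cap \GL(V)$.

\section{Hodge lattices}

A \emph{Hodge lattice} is a free abelian group $V$ of finite rank with a continuous homomorphism $h:U(1)\to \GL(V_\RR)$. The cohomology of a compact K\"ahler manifold is an example, with $z$ acting on $H^{p,q}$ by $z^{p-q}$. Weights are forgotten, since Fourier--Mukai transforms do not preserve them.

The \emph{Hodge group} of $V$ is the smallest $\QQ$-subgroup $M\subset\GL(V_\QQ)$ such that $h$ takes values in $M(\RR)$. We call $V$ \emph{reductive} if $M$ is reductive. This holds for every Hodge sublattice of the cohomology of a smooth projective variety.

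\begin{lem}\label{l1}
Let $V$ be a reductive Hodge lattice and $N\geq1$. The Hodge sublattices $W\subset V$ such that $N$ kills the torsion of $V/W$ form finitely many isomorphism classes.
\end{lem}

\textit{Proof:} Let $E\subset \mathrm{End}(V_\QQ)$ be the smallest subalgebra such that $E_\RR$ contains the image of $h$. A rational subspace is stable under $E$ if and only if it is stable under $M$. So $V_\QQ$ is a faithful semisimple $E$-module, and $E$ is semisimple.

The saturation $W'$ of $W$ is a module over the order $E\cap\mathrm{End}(V)$. By the Jordan--Zassenhaus theorem, this order has finitely many isomorphism classes of lattices of bounded rank. Isomorphisms of modules commute with $h$, so there are finitely many possibilities for $W'$. Finally $NW'\subset W\subset W'$. \hfill $\Box$ \\

\begin{lem}\label{l2}
Let $V$ be a lattice, $G\subset \GL(V_\QQ)$ a reductive $\QQ$-subgroup, and $W$ a reductive Hodge lattice. The homomorphisms $h:U(1)\to G(\RR)$ such that $(V,h)\simeq W$ form finitely many conjugacy classes under $G(\ZZ)$.
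\end{lem}

\textit{Proof:} We may assume that $W=(V,h_0)$, with Hodge group $M$. Put $H=\GL(V_\QQ)$. Since $G$ is reductive, $H/G$ is affine. It is therefore a closed orbit $H\cdot t$ in a rational representation $E$ of $H$, where $t$ is a rational vector with stabilizer $G$. Choose a lattice $E_\ZZ$ which contains $t$ and is stable under $H(\ZZ)$.

Each $h$ in the statement is $\gamma^{-1}h_0\gamma$ for some $\gamma\in H(\ZZ)$. The rational vector $\gamma t$ is fixed by $h_0$, hence by $M$. So it lies in $(H\cdot t)^M\cap E_\ZZ$.

Let $C$ be the centralizer of $M$ in $H$, which is reductive. As $M$ is reductive, the tangent space of $(H\cdot t)^M$ at a point $x$ is
$$(\mathfrak h/\mathfrak h_x)^M=\mathfrak h^M/\mathfrak h_x^M.$$
This is the tangent space of $C\cdot x$. Thus the orbits of $C$ in $(H\cdot t)^M$ are open, and so they are closed and finite in number. By \cite[Thm. 6.9]{bhc}, the lattice points on a closed orbit of a reductive $\QQ$-group form finitely many orbits under its integral points. The vectors $\gamma t$ are therefore finite in number modulo $C(\ZZ)$.

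If $\gamma't=c\gamma t$ with $c\in C(\ZZ)$, then $\gamma'=c\gamma g$ with $g\in G(\ZZ)$, and $g$ conjugates the two corresponding homomorphisms. \hfill $\Box$ \\

Let $M$ be a smooth projective $d$-fold. We denote by $T(M)$ the smallest saturated Hodge sublattice of $H^d(M)$ whose complexification contains $H^{d,0}(M)$, equipped with the intersection form. It lies in the primitive cohomology for any polarization. It is a birational invariant, because pull-back by a birational morphism is a split isometric injection.

\begin{cor}\label{cT}
If $M$ ranges over smooth projective $d$-folds for which $H^d(M)$ is a given Hodge lattice, then $T(M)$ takes finitely many values up to Hodge isometry.
\end{cor}

\textit{Proof:} There are finitely many unimodular symmetric or alternating lattices of a given rank. Applying Lemma \ref{l2} to their isometry groups, we find finitely many possibilities for $H^d(M)$ together with its intersection form. \hfill $\Box$ \\

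\section{Marked $K$-torsion manifolds}

A $K$-torsion manifold is \emph{split} if it is a product
$$A\times S_1\times\dots\times S_k\times Z.$$
Here $A$ is a complex torus, the $S_j$ are irreducible symplectic manifolds, and $Z$ is a product of simply connected Calabi--Yau manifolds of holonomy $SU(n)$ with $n\geq3$. Thus $H^1(\OO_Z)=H^2(\OO_Z)=0$, and $Z$ is projective. The decomposition is unique: an automorphism is a product of automorphisms of $A$, of $\prod S_j$ and of $Z$, and it permutes the $S_j$. Every $K$-torsion manifold has a split finite \'etale cover \cite{be}. We write $q_j$ for the Beauville--Bogomolov form of $S_j$.

\begin{lem}\label{l3}
In a family of $K$-torsion manifolds, being split is a locally constant condition. Near a split fibre, the family is a product of deformations of the factors.
\end{lem}

\textit{Proof:} The simply connected factors have $H^0(T)=H^1(\OO)=0$. So $H^1(T)$ of a split manifold is the sum of the corresponding spaces for the factors. The factors are unobstructed, and the product of their Kuranishi families is therefore versal. This proves the second assertion.

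Now let $F_0$ be any fibre, and choose a split Galois cover of it. This extends to a family of split covers $A_t\times W_t\to F_t$, with $W_t$ simply connected. The manifold $F_t$ is split exactly when the deck group acts trivially on $H^1(A_t)$ and on $W_t$. The first condition is topological. The second is independent of $t$, because the fixed locus of a finite group acting fibrewise on a smooth proper family is smooth and proper over the base. \hfill $\Box$ \\

Given a deformation class, let $\widetilde F\to F$ be the cover defined by the intersection of all subgroups of $\pi_1(F)$ of index at most $e$. By the lemma, we can fix $e$ so that $\widetilde F$ is split for every $F$ in the class. The subgroup is characteristic, in $\pi_1(F)$ and in its profinite completion. We regard $H^2(F,\QQ)$ as a subspace of
\begin{equation}\label{dec}
H^2(\widetilde F,\QQ)=\wedge^2H^1(A,\QQ)\ \oplus\ \bigoplus_j H^2(S_j,\QQ)\ \oplus\ H^2(Z,\QQ).
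\end{equation}

\begin{df}\label{d1}
A \emph{marked manifold} is a pair $(F,\Lambda)$, where $F$ is a $K$-torsion fibre of a smooth projective morphism to a smooth connected variety, and $\Lambda\subset H^2(F,\QQ)$ is the subspace of monodromy invariants. Two marked manifolds have the same \emph{type} if they are linked by a chain of families of $K$-torsion manifolds, along which parallel transport carries one subspace to the other.
\end{df}

By \cite[\S4.1]{de}, $\Lambda$ is a Hodge substructure, and it contains an ample class. Taking a point as base, $(F,H^2(F,\QQ))$ is a marked manifold for every projective $F$. We do not ask $\Lambda$ to remain a Hodge substructure along the chain.

\begin{lem}\label{l4}
Let $(F,\Lambda)$ be a marked manifold. Then $\Lambda=\Lambda_A\oplus\Lambda_S\oplus\Lambda_Z$, compatibly with the three terms of \eqref{dec}. The subgroup
$$G\subset \GL(H^1(A,\QQ))\times\prod_j O(H^2(S_j,\QQ),q_j)$$
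of elements preserving $\Lambda_A$ and $\Lambda_S$ is reductive.
\end{lem}

\textit{Proof:} Let $\Pi$ be the group of automorphisms of $H^*(\widetilde F)$ induced by all lifts to $\widetilde F$ of monodromy transformations, including the deck transformations. Then $\Lambda=H^2(\widetilde F,\QQ)^\Pi$. By Lemma \ref{l3} and uniqueness of the decomposition, $\Pi$ preserves the three terms of \eqref{dec} and permutes the spaces $(H^2(S_j),q_j)$. This gives the first assertion.

Write $G=G_A\times G_S$, and fix an ample class $\omega\in\Lambda$ with components $\omega_A$, $\omega_j$, $\omega_Z$. It suffices to show that the real points of each factor are stable under the adjoint for some Euclidean structure.

Let $\rho$ be the product of the reflections in the $\omega_j$. It commutes with $\Pi$, so it lies in $G_S(\RR)$. So does $\theta=h(\sqrt{-1})\rho$, since $\Lambda_S$ is a Hodge substructure. The involution $\theta$ is $-1$ on a maximal positive subspace for $q=\oplus q_j$, and $+1$ on its orthogonal. Thus $-q(x,\theta y)$ is Euclidean, and the adjoint of $g\in G_S(\RR)$ is $\theta g^{-1}\theta\in G_S(\RR)$.

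For $G_A$, view $\alpha\in\wedge^2H^1(A,\RR)$ as a map $H_1\to H^1$ and put $a=\alpha\,\omega_A^{-1}$. Let $\dagger$ be the adjoint with respect to $\omega_A$. An element $g$ acts by $a\mapsto gag^\dagger$, and $\Lambda_{A,\RR}$ becomes the space of $a=a^\dagger$ commuting with $\Pi$. The invertible elements of this space are dense in it and stable under inversion. From
$$(gag^\dagger)^{-1}=(g^\dagger)^{-1}a^{-1}g^{-1}$$
we conclude that $G_A(\RR)$ is stable under $\dagger$. It contains the complex structure $J$, so it is stable under $g\mapsto J^{-1}g^\dagger J$. This is the adjoint for the flat K\"ahler metric of class $\omega_A$. \hfill $\Box$ \\

\section{Invariant classes of bounded volume}

The following proposition is the main step. An automorphism of a complex variety \emph{as a scheme} is not required to be $\CC$-linear.

\begin{prop}\label{p1}
Let $(F_i,\Lambda_i)$ be marked manifolds of the same type. Assume that the Hodge lattices $H^2(F_i)$ form finitely many isomorphism classes. Then there are a constant $v$, classes $\alpha_i\in\Lambda_i\cap \NS(F_i)$ and big classes $\gamma_i\in\NS(F_i)$ with the following properties.
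\begin{enumerate}
\item $\vol(\gamma_i)\leq v$.
\item Every automorphism of the scheme $F_i$ which fixes $\alpha_i$ fixes $\gamma_i$.
\end{enumerate}
\end{prop}

We begin with the Calabi--Yau factor $Z$. Let $\beta\in H^2(Z)=\mathrm{Pic}(Z)$. The deformations of $Z$ are unobstructed, and line bundles extend uniquely to them. An \'etale neighbourhood in a slice of the Hilbert scheme gives a smooth projective family $\mathcal Z\to B$ over a smooth connected variety, with $\mathcal Z_0=Z$, which is universal at every point and to which $\beta$ extends.

We call $\beta$ \emph{generically ample} if it is ample on the generic fibre. Ampleness is Zariski open, so this means that $\beta$ is ample on arbitrarily small deformations of $Z$. It holds at one point of $B$ if and only if it holds at all of them. Consequently it is preserved by parallel transport.

A generically ample class need not be nef, and its volume is not controlled by its self-intersection. The next lemma corrects this.

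\begin{lem}\label{l5}
Let $n=\dim Z$. To each generically ample $\beta$ one can attach a class $\beta^+\in\NS(Z)$ with $\vol(\beta^+)=\beta^n>0$, compatibly with isomorphisms of schemes.
\end{lem}

\textit{Proof:} If $Z$ is rigid then $\beta$ is ample, and we take $\beta^+=\beta$. Otherwise, let $R$ be the local ring of the blow-up of $0\in B$ at the generic point of the exceptional divisor, and let $\kappa$ be its residue field. The scheme $\mathcal Z_R$ has special fibre $Z_\kappa$, and $\beta$ is ample on its generic fibre. Put
$$V_m=\mathrm{Im}\big(H^0(\mathcal Z_R,m\beta)\longrightarrow H^0(Z_\kappa,m\beta)\big).$$
We shall see that, for $m$ sufficiently large and divisible, the fixed divisor of $V_m$ is $mN$ for a $\QQ$-divisor $N$ independent of $m$. We define
$$\beta^+=\beta-\lfloor N\rfloor\in\NS(Z_\kappa)=\NS(Z).$$
By flat base change, $V_m$ can be computed from the universal formal deformation of $Z$. So $\beta^+$ depends only on $(Z,\beta)$, and is compatible with isomorphisms of schemes.

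The relative canonical bundle of $\mathcal Z_R$ is trivial, and a small multiple of $\beta$ is $\QQ$-linearly equivalent to a klt boundary. By \cite{bchm}, $\beta$ has an ample model $\mathcal Z^c$ over $R$. The map $\mathcal Z_R\dashrightarrow\mathcal Z^c$ extracts no divisor and is an isomorphism on generic fibres. The special fibre $Z^c$ is therefore the strict transform of $Z_\kappa$, and the map is an isomorphism in codimension one.

The pairs $(\mathcal Z_R,Z_\kappa)$ and $(\mathcal Z^c,Z^c)$ have trivial log canonical class, so they have the same discrepancies. Hence the second is plt and $Z^c$ is normal \cite[Prop. 5.51]{km}. It follows that $\mathcal Z^c$ is smooth over $R$ at the codimension one points of $Z^c$. In particular, the volume form of $Z_\kappa$ vanishes along no prime divisor of $Z^c$. Since it vanishes along every divisor exceptional over the smooth variety $Z_\kappa$, every prime divisor of $Z^c$ is a divisor on $Z_\kappa$.

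Choose a rational section of $\beta$ which is a generator at the generic point of the special fibre. It gives integral Weil divisors $D$ on $Z_\kappa$ and $D^c$ on $Z^c$. The divisor $D^c$ is $\QQ$-Cartier and ample, and $(D^c)^n=\beta^n$ by flatness. By Serre vanishing, $V_m=H^0(Z^c,mD^c)$ for $m$ large and divisible.

Let $D'$ be the $\QQ$-divisor on $Z_\kappa$ obtained by pulling $D^c$ back to a common resolution and pushing it down. The fixed divisor of $V_m$ is then $m(D-D')$. So $N=D-D'$, and $\beta^+$ is the class of $\lceil D'\rceil$. Along the prime divisors of $Z^c$, the divisors $\lceil D'\rceil$ and $D^c$ have the same coefficients, and elsewhere $\lceil D'\rceil\geq D'$. Therefore
$$H^0(Z_\kappa,m\lceil D'\rceil)=H^0(Z^c,mD^c),$$
and $\vol(\beta^+)=\beta^n$. \hfill $\Box$ \\

\textit{Proof of Proposition \ref{p1}:} Let $(F,\Lambda)$ be one of the marked manifolds and let $d=\dim F$. By Lemma \ref{l3}, parallel transport identifies $H^1(A)$, the $(H^2(S_j),q_j)$, $H^2(Z)$ and $\Lambda$ with the corresponding objects for each $F_i$. Choose $\beta\in\Lambda_Z\cap H^2(F)$ ample on $Z$. It gives a generically ample class on the Calabi--Yau factor of every $\widetilde F_i$.

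Put $V=(\Lambda_A\oplus\Lambda_S)\cap H^2(F)$. Let $G$ be the group of Lemma \ref{l4}, and $\overline G$ its image in $\GL(V_\QQ)$, which is again reductive. The Hodge structure of $\widetilde F_i$ defines a homomorphism $h_i:U(1)\to G(\RR)$, with image $\bar h_i$ in $\overline G(\RR)$.

The Hodge lattice $(V,\bar h_i)$ is saturated in $H^2(F_i)$. By Lemma \ref{l1} it takes finitely many values, and by Lemma \ref{l2} the $\bar h_i$ form finitely many classes under $\overline G(\ZZ)$. The image of $G(\ZZ)$ contains a subgroup of finite index of $\overline G(\ZZ)$ \cite[Thm. 4.1]{pr}. After dividing the indices into finitely many sets, and changing our identifications by elements of $G(\ZZ)$ which preserve $V$, we may thus assume that $\bar h_i=\bar h$ is independent of $i$.

The complex structures on $H^1(A,\RR)$ which induce $\bar h$ on $\Lambda_A$ form a real algebraic set, and this set has finitely many connected components. After dividing the indices again, all the tori define points of a single component.

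Choose one index, and a class $\alpha'\in V$ which is ample on the torus and on the symplectic factors for that index. It is fixed by $\bar h$, so it has type $(1,1)$ for all $i$. Its torus component defines a nondegenerate Hermitian form at every point of our connected set. The signature is constant, so this component is ample for all $i$. Its components $\alpha'_j$ satisfy $q_j(\alpha'_j)>0$.

Let $\alpha_i\in\Lambda_i\cap\NS(F_i)$ correspond to $\alpha'+\beta$. The group $G(\ZZ)$ preserves the $q_j$ and the absolute value of the Pfaffian. By the Fujiki relations, $|\alpha_i^d|$ is a positive number independent of $i$.

We now define a class $\alpha_i^+$ on $\widetilde F_i$, factor by factor.
\begin{itemize}
\item On the torus, keep the component of $\alpha_i$.
\item On a symplectic factor, one of $\pm\alpha'_j$ lies in the positive cone. The reflections in prime exceptional divisors generate a group of integral Hodge isometries, and each of its orbits in the positive cone meets the closed movable cone in exactly one point \cite[\S6]{ma}. Take this point. Its volume equals its top self-intersection \cite[\S4]{bou}, which is that of $\alpha'_j$.
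\item On the Calabi--Yau factor, take the class $\beta^+$ of Lemma \ref{l5}.
\end{itemize}
On a product, volume and top self-intersection are given by the same multinomial formula. So $\vol(\alpha_i^+)=\delta|\alpha_i^d|$, where $\delta$ is the degree of $\widetilde F_i\to F_i$.

The class $\alpha_i^+$ is canonically attached to $\widetilde F_i$ and the pull-back of $\alpha_i$. It is therefore fixed by every scheme automorphism which fixes this pull-back, and in particular by the deck group. Let $\gamma_i$ be its push-forward to $F_i$. Then $\gamma_i$ pulls back to $\delta\alpha_i^+$, so it is big, of volume $\delta^d|\alpha_i^d|$. The second property holds because scheme automorphisms of $F_i$ lift to the characteristic cover $\widetilde F_i$. \hfill $\Box$ \\

\section{A finiteness statement of Torelli type}

We use three published results.

\begin{enumerate}
\item[(B)] There is an integer $m=m(d)$ such that $|mL|$ is birational for every big line bundle $L$ on a projective $K$-torsion $d$-fold. This is \cite[Cor. 1.4]{bi}, applied to the ample model of $L$.
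\item[(CDK)] For a polarized integral variation of Hodge structure of weight $0$ on a smooth variety $B$, the integral Hodge classes of bounded norm form an algebraic variety which is finite over $B$ \cite{cdk}.
\item[(A)] Consider a projective family of varieties with canonical singularities and torsion canonical class. If the line of holomorphic volume forms of the resolved canonical covers is spanned by a flat section, then the general fibres are isomorphic. This is the case of trivial moduli part in \cite[Thm. 3.3]{am}.
\end{enumerate}

We write $W(F,L)\subset\PP^N$ for the closure of the image of $F$ under the complete linear system $|m(d)L|$.

\begin{prop}\label{p2}
Fix $d,r,v$ and a Hodge lattice $T_0$ with a bilinear form. Consider the pairs $(F,L)$ where $F$ is a smooth projective $d$-fold with canonical bundle of order $r$, $T(\widehat F)$ is Hodge isometric to $T_0$, and $L$ is a big line bundle with $\vol(L)\leq v$. The varieties $W(F,L)$ form finitely many projective equivalence classes.
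\end{prop}

\textit{Proof:} The $W(F,L)$ are nondegenerate, of degree at most $m^dv$. So $N$ is bounded, and they lie in finitely many Hilbert schemes. If the statement fails, we can find an irreducible locally closed subvariety $B$ of one of these, of positive dimension, containing a Zariski dense set of pairwise inequivalent points $b_i=[W(F_i,L_i)]$. After shrinking $B$, the fibres $W_b$ are integral and nondegenerate, and have a simultaneous resolution $W'_b$.

\begin{lem}\label{l6}
The varieties $W_b$, for $b$ general, are birational to one another.
\end{lem}

\textit{Proof of Lemma \ref{l6}:} We may shrink $B$ and replace it by a generically finite cover. At the dense set of points $b_i$ we have $h^0(rK)\neq0$, and $h^0(kK+A)$ is bounded in $k$ for any ample $A$. By semicontinuity, the geometric generic fibre of $W'$ has the same properties. It thus has numerical Kodaira dimension zero, and so it has a minimal model with torsion canonical class \cite{go}.

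Spread this model out over $B$, and let $M\to B$ be a simultaneous resolution of the canonical covers. The fibre $M_{b_i}$ is birational to $\widehat F_i$. Let $\mathbb V$ be the primitive integral cohomology of degree $d$ of this family. At each $b_i$ we have an isometric embedding of Hodge structures $u_i:T_0\to\mathbb V_{b_i}$. This is a Hodge class in $\mathrm{Hom}(T_0,\mathbb V)$, of norm
$$\mathrm{tr}(u_i^*u_i)=\mathrm{rk}\,T_0.$$
By (CDK), some irreducible component of the locus of such classes contains one of the $u_i$ and dominates $B$. After a further base change, we obtain a flat isometric embedding of the constant variation $T_0$ into $\mathbb V$. The line $H^{d,0}(M_b)$ is then spanned by a flat section, and (A) applies. \hfill $\Box$ \\

We may therefore assume that every $W_b$ is birational to a fixed projective $K$-torsion manifold $F$. Let $L_b$ be the line bundle on $F$ of the linear system without fixed part which defines a birational map $F\dashrightarrow W_b$. If $H$ is the pull-back of $\OO(1)$ to $W'_b$, then
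\begin{equation}\label{sup}
h^0(F,L_b)=\sup_{c\geq0}\ h^0(W'_b,H+crK_{W'_b}).
\end{equation}
Indeed, the right side does not change if $W'_b$ is replaced by a higher smooth model. On a model dominating $F$, the class $rK$ is that of an effective divisor whose support is exactly the exceptional locus over $F$.

At $b_i$, the same formula applied to $F_i$ shows that the right side is $N+1$. By semicontinuity for each $c$, it is at most $N+1$ for very general $b$. Hence a very general $W_b$ is the image of $F$ under a \emph{complete} birational linear system.

There are only countably many such images up to projective equivalence. To see this, recall that $\Aut^0(F)$ is an abelian variety of dimension $h^1(\OO_F)$. If $|L|$ is birational, the homomorphism
$$\Aut^0(F)\longrightarrow \mathrm{Pic}^0(F),\qquad g\longmapsto g^*L\otimes L^{-1}$$
has finite kernel, because the kernel is proper and acts faithfully on $|L|$. It is therefore surjective. So the image of $F$ depends only on the algebraic equivalence class of $L$.

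Thus $B$ is covered by countably many proper closed subsets and countably many orbits of $\mathrm{PGL}_{N+1}$. One of the orbits contains a dense open subset of $B$, and hence two of the $b_i$. This is a contradiction. \hfill $\Box$ \\

\section{The canonical fibration}

Let $Y$ be a smooth projective variety with semiample canonical bundle, and let $F$ be a general fibre of the morphism to its canonical model. It is a $K$-torsion manifold. By \cite[Thm. 4.1.1]{de}, the image $\Lambda$ of $H^2(Y,\QQ)\to H^2(F,\QQ)$ is the subspace of monodromy invariants.

\begin{df}\label{d2}
The \emph{fibre type} of $Y$ is the type of the marked manifold $(F,\Lambda)$.
\end{df}

\begin{lem}\label{l7}
Projective varieties in the same deformation class have the same fibre type.
\end{lem}

\textit{Proof:} The pair formed by $F$ and the image of $H^2(Y,\QQ)$ makes sense, up to parallel transport, for any K\"ahler $Y$ with semiample canonical bundle. It suffices to show that it is locally constant in a family $\mathcal Y\to\Delta$ of such manifolds over a disc.

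Choose $k$ such that $|kK_{Y_0}|$ is free and defines the canonical fibration. Its general member is smooth or empty, so its sections extend to nearby fibres \cite{lev}. After shrinking $\Delta$, we get a proper map $g:\mathcal Y\to\PP^N\times\Delta$.

The Kodaira dimension $\kappa$ of $Y_t$ is the largest integer with $c_1^\kappa\neq0$ in real cohomology, so it is constant. Hence $g$ has rank at most $\kappa+1$ everywhere, with equality along a general fibre $F\subset Y_0$. It therefore has constant rank near $F$. Since $F$ is compact and connected, $g$ is there a proper submersion onto a manifold which submerses onto $\Delta$. Its fibres include general fibres of the canonical fibration of every nearby $Y_t$. The images of $H^2(Y_t,\QQ)=H^2(\mathcal Y,\QQ)$ in their cohomology form a local system. \hfill $\Box$ \\

The next proposition is a form of results of \cite{or1,to}. It holds over any algebraically closed field of characteristic zero.

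\begin{prop}\label{p3}
Let $X$ have semiample canonical bundle, with canonical model $C$. Let $U\subset C$ be a nonempty smooth affine open set, defined by the nonvanishing of a pluricanonical form, over which $X$ is smooth. Let $Y$ be a partner of $X$. Then the following hold.
\begin{enumerate}
\item $K_Y$ is semiample, and the canonical model of $Y$ is identified with $C$.
\item There is an $\OO(U)$-linear equivalence of dg-categories $\Perf(X_U)\simeq\Perf(Y_U)$.
\item $Y$ is smooth over every point of $U$ of codimension at most one.
\end{enumerate}
\end{prop}

\textit{Proof:} Let $P$ be the kernel of an equivalence. There are isomorphisms $P\otimes\omega_X^k\simeq P\otimes\omega_Y^k$ and an isomorphism $s\mapsto s'$ of canonical rings, under which multiplication by $s$ and by $s'$ agree on $P$ \cite{or1,to}. Comparing cones, we see that $s$ and $s'$ have the same zeros on the support of $P$. This support surjects onto $Y$, which proves (1).

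For the same reason, $P$ restricts to an equivalence $\Perf(X_U)\simeq\Perf(Y_U)$ which induces the identity on $HH^0=\OO(U)$. An $\OO(U)$-linear structure on a dg-category is an $E_2$-morphism from $\OO(U)$ to its Hochschild cochains \cite[\S4.8.5]{lu}. Here there is no Hochschild cohomology in negative degrees, so such a morphism is determined by the induced ring homomorphism to $HH^0$. This proves (2).

Over a point $p$ of codimension at most one, $Y$ is flat. Base change gives a $k(p)$-linear equivalence $\Perf(X_p)\simeq\Perf(Y_p)$. A projective scheme over a field is smooth if and only if its dg-category of perfect complexes is smooth \cite[\S3]{or2}. This proves (3). \hfill $\Box$ \\

\begin{lem}\label{l8}
Fix a smooth projective variety $X$ and an integer $d$. As $Y$ ranges over the smooth projective $d$-folds such that $D^b_{coh}(Y)$ embeds fully faithfully in $D^b_{coh}(X)$, the Hodge lattices $H^k(Y)$ form finitely many isomorphism classes.
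\end{lem}

\textit{Proof:} The embedding and its right adjoint are given by kernels \cite{or1}. The denominators of their Mukai vectors divide an integer $N$ which depends only on the dimensions. Multiplying the cohomological transforms by $N$, we obtain morphisms of Hodge lattices
$$H^*(Y)\longrightarrow H^*(X)\longrightarrow H^*(Y)$$
with composite $N^2$. So $H^k(Y)$ embeds in $H^*(X)$, and $N^2$ kills the torsion of the cokernel. Now apply Lemma \ref{l1}. \hfill $\Box$ \\

\section{Partners with a given fibre type}

We can now prove the main result.

\begin{thm}\label{t1}
Let $X$ be a smooth complex projective variety with semiample canonical bundle. Let $\mathcal P$ be a set of partners of $X$ which satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The members of $\mathcal P$ have the same fibre type.
\item[(b)] The general fibres of their canonical fibrations lie in one deformation class, and $(\mathrm C_d)$ holds for the projective members of this class.
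\end{enumerate}
Then $\mathcal P$ meets only finitely many birational classes.
\end{thm}

\textit{Proof:} Suppose that $Y_1,Y_2,\dots$ are pairwise non-birational members of $\mathcal P$. We shall freely pass to infinite subsequences.

Fix $U$ as in Prop. \ref{p3}. Choose a countable algebraically closed field $k\subset\CC$ over which $X$, $U$, the $Y_i$ and the equivalences are defined, and put $K=k(U)$. Choose a $k$-embedding $K\subset \CC$. It defines a point $z\in U(\CC)$, and we put
$$F_0=X_z,\qquad F_i=Y_{i,z}=Y_{i,K}\otimes_K\CC.$$
Let $d$ be their dimension. If $d=0$, all the $Y_i$ are birational to $U$, so we assume that $d>0$. The group $\Aut(\CC/K)$ acts on the schemes $F_i$.

By Prop. \ref{p3}, each $F_i$ is a partner of $F_0$. Their canonical bundles thus have the same order $r$, and $\widehat F_i$ is a partner of $\widehat F_0$ \cite{bm2}. By Lemma \ref{l8} and Cor. \ref{cT}, we may assume that the Hodge lattice $H^2(F_i)$ and the Hodge isometry class of $T(\widehat F_i)$ are independent of $i$.

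\begin{lem}\label{l9}
After passing to a subsequence, there are big classes $\gamma_i\in\NS(F_i)$ of bounded volume which are fixed by $\Aut(\CC/K)$.
\end{lem}

\textit{Proof of Lemma \ref{l9}:} In case (a), take the classes $\alpha_i$ and $\gamma_i$ of Prop. \ref{p1}. The surjection $H^2(Y_i,\QQ)\to\Lambda_i$ of polarizable Hodge structures splits. So $\alpha_i$ is the restriction of a rational divisor class on $Y_i$, and any such class is defined over $k$. Hence $\Aut(\CC/K)$ fixes $\alpha_i$, and therefore $\gamma_i$.

In case (b), apply Prop. \ref{p1} to the marked manifolds $(F_i,H^2(F_i,\QQ))$, and then apply Prop. \ref{p2}. We may thus assume that all the $F_i$ are birational to $F=F_1$. The birational maps are isomorphisms in codimension one. They identify the lattices $\NS(F_i)$ with $\NS(F)$, together with their movable cones and volume functions.

The group $\Aut(\CC/K)$ acts on $\NS(F_i)$ through a finite group $H_i$, which preserves the movable cone and fixes an ample class. Let $\Sigma$ be the polyhedral cone given by $(\mathrm C_d)$. Changing the birational maps, we may assume that this ample class lies in $\Sigma$.

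By the Siegel property \cite[Thm. 3.8]{lo}, only finitely many automorphisms $g$ of the lattice and the movable cone are such that $g\Sigma\cap\Sigma$ meets the interior of the movable cone. So there are finitely many possibilities for $H_i\subset\GL(\NS(F))$. For each of them, choose one invariant integral big class. \hfill $\Box$ \\

\begin{lem}\label{l10}
There are big line bundles $L_i$ on the $K$-varieties $Y_{i,K}$ whose volumes are bounded.
\end{lem}

\textit{Proof of Lemma \ref{l10}:} The numerical Grothendieck group of $F_0$ is finitely generated. So it is generated by perfect complexes defined over some finite Galois extension $K'$ of $K$. By Prop. \ref{p3}(2), the same field $K'$ has this property for every $F_i$. Taking determinants, we find a line bundle of class $\gamma_i$ on $Y_{i,K'}$. Let $L_i$ be its norm. Since $\gamma_i$ is invariant, the class of $L_i$ is $[K':K]\gamma_i$. \hfill $\Box$ \\

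Let $W_i\subset\PP^N_K$ be the image of $Y_{i,K}$ under $|m(d)L_i|$. It is birational to $Y_{i,K}$ over $K$. By Prop. \ref{p2}, we may assume that all the $W_i$ are projectively equivalent over $\CC$, and hence over $\overline K$.

Let $I_i\subset\mathrm{PGL}_{N+1}(\overline K)$ be the set of transformations which carry $W_i$ to $W_1$. It is a torsor under the group $I_1$. This group is finite, because a linear algebraic group of positive dimension cannot act faithfully on a variety which is not uniruled.

\begin{lem}\label{l11}
The action of $\mathrm{Gal}(\overline K/K)$ on $I_i$ is unramified along every prime divisor of $U$.
\end{lem}

\textit{Proof of Lemma \ref{l11}:} Let $R$ be the strict henselization of $U$ at the generic point of the divisor. Let $\varphi\in I_i$, and let $R'$ be the integral closure of $R$ in a finite Galois extension of its fraction field over which $\varphi$ is defined. By Prop. \ref{p3}(3), the schemes $Y_{i,R'}$ and $Y_{1,R'}$ are smooth and projective over $R'$. Their special fibres are irreducible with torsion canonical bundle, so they are not ruled.

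The transformation $\varphi$ defines a birational map $Y_{i,R'}\dashrightarrow Y_{1,R'}$. A divisor which is exceptional over a regular scheme is ruled. As in \cite{mm}, it follows that $\varphi$ identifies the local rings at the generic points of the two special fibres.

Let $\sigma$ be an element of the inertia group. It acts trivially on the residue field of $R'$, so $\varphi^\sigma$ and $\varphi$ induce the same birational map of special fibres. Thus $g=\varphi^\sigma\varphi^{-1}\in I_1$ acts on the discrete valuation ring of $Y_{1,R'}$ along its special fibre. It fixes a uniformizer, namely that of $R'$, and it acts trivially on the residue field. An automorphism of finite order with these properties is the identity, since the residue characteristic is zero. Hence $\varphi^\sigma=\varphi$. \hfill $\Box$ \\

By purity of the branch locus, the Galois actions on the $I_i$ factor through the \'etale fundamental group of $U$. This group is topologically finitely generated, and the sets $I_i$ all have the same cardinality. So a single finite Galois extension $K''/K$ splits all of them.

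The $W_i$ therefore define classes in the finite set $H^1(\mathrm{Gal}(K''/K),I_1)$. Two of them have the same class, and so are projectively equivalent over $K$. The corresponding varieties $Y_i$ are birational, which is a contradiction. \hfill $\Box$ \\

\begin{cor}\label{c1}
Let $X$ have semiample canonical bundle. In each deformation class, its partners form finitely many birational classes.
\end{cor}

\textit{Proof:} Combine Lemma \ref{l7} and Theorem \ref{t1}(a). \hfill $\Box$ \\

\begin{cor}\label{c2}
Let $X$ have semiample canonical bundle and put $d=\dim X-\kappa(X)$. If $(\mathrm F_d)$ and $(\mathrm C_d)$ hold, the partners of $X$ form finitely many birational classes. If in addition each partner has finitely many smooth minimal models up to isomorphism, they form finitely many isomorphism classes.
\end{cor}

\textit{Proof:} By $(\mathrm F_d)$, the set of partners is a finite union of sets which satisfy condition (b) of Theorem \ref{t1}. For the last assertion, every partner is a smooth minimal model by Prop. \ref{p3}(1). \hfill $\Box$ \\

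\section{The case of trivial canonical bundle}

When the canonical bundle is trivial, the argument uses only two Hodge structures, and it needs no bilinear form on either of them.

\begin{thm}\label{t2}
Fix a deformation class of dimension $d$ and two Hodge lattices $V$ and $V'$. The projective members $Y$ of this class with trivial canonical bundle such that $H^2(Y)\simeq V$ and $H^d(Y)\simeq V'$ form finitely many birational classes.
\end{thm}

\textit{Proof:} Prop. \ref{p1}, applied to the marked manifolds $(Y,H^2(Y,\QQ))$, gives a big line bundle of bounded volume on each $Y$. We have $\widehat Y=Y$, and $T(Y)$ takes finitely many values by Cor. \ref{cT}. We conclude by Prop. \ref{p2}. \hfill $\Box$ \\

\begin{cor}\label{c3}
Let $X$ be a smooth complex projective variety. In each deformation class, the projective varieties $Y$ with trivial canonical bundle such that $D^b_{coh}(Y)$ embeds fully faithfully in $D^b_{coh}(X)$ form finitely many birational classes.
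\end{cor}

\textit{Proof:} Combine Lemma \ref{l8} and Theorem \ref{t2}. \hfill $\Box$ \\

\section{Remarks and complements}

\begin{enumerate}

\item Let $\mathcal X\to S$ be a smooth projective family of varieties with semiample canonical bundle over a complex scheme of finite type, and let $D$ be a triangulated category. For a miniversal family, \cite{at} shows that the set $S(D)$ of points whose fibre has derived category $D$ is countable. By Cor. \ref{c1}, the fibres over $S(D)$ form finitely many birational classes, whether or not the family is miniversal.

\item By Cor. \ref{c1}, a variety with torsion canonical bundle and infinitely many non-birational partners would give infinitely many deformation classes of $K$-torsion manifolds in one dimension. We do not know how to bound the deformation class of a partner in terms of the derived category. Any such bound can be inserted directly into Theorem \ref{t1}. For recent progress towards $(\mathrm F_d)$, see \cite{efgms} for fibred varieties and \cite{cy1,cy2} for Calabi--Yau threefolds with prescribed topology.

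\item The passage from birational classes to isomorphism classes is a problem of birational geometry. In dimension three, birational smooth minimal models are derived equivalent \cite{br}. So Conjecture \ref{conj} for a smooth minimal threefold already contains the finiteness of its smooth minimal models, and the last hypothesis of Cor. \ref{c2} is necessary there.

\item The number of partners in Cor. \ref{c1} cannot be bounded in terms of the deformation class alone: it is unbounded for K3 surfaces \cite{og}. Likewise, the constant $v$ of Prop. \ref{p1} must depend on the Hodge lattices, as K3 surfaces of Picard number one show.

\item Semiampleness is used to make the canonical fibration a morphism with smooth $K$-torsion general fibre, and to compare smooth loci in Prop. \ref{p3}. The abundance conjecture asserts that it is equivalent to nefness. We make no claim about the partners of varieties whose canonical bundle is not nef.

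\end{enumerate}

\end{document}
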